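\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{On hypocoercive Kac gases:\\
relaxation rates independent of the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles that fly freely and undergo random conservative
collisions with their neighbors. We prove exponential relaxation in $L^2$ at a
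rate independent of $N$, the space-inhomogeneous form of Kac's spectral gap
conjecture. For Kac collisions with unit frequency on a circle of length $L$,
the relaxation time is of exact order $L^2$ for every $N$, and we obtain
corresponding bounds in all dimensions. For hard sphere collision rates on the
three dimensional torus, a uniform rate holds up to a remainder that is
exponentially small in $N$. This remainder cannot be omitted, but it disappears
in the presence of scattering walls. The proofs rest on a decoupling argument
that reduces $N$-particle hypocoercivity to estimates for one or two particles.
\end{abstract}

\section{Introduction}\label{sec:1}

The subject of this paper is the approach to equilibrium of a gas of $N\ge2$
particles with positions $x_i\in\T^d_L:=\R^d/L\Z^d$ and velocities
$v_i\in\R^d$. Its observables evolve according to
\begin{equation}\label{master}
 \partial_tF=\LL F:=\TT F+\Q F\,,\qquad
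 \TT:=\sum_{i=1}^Nv_i\cdot\nabla_{x_i}\,,\qquad t\ge0\,,
\end{equation}
where $\Q$ describes collisions between nearby particles. The equilibrium $\mu$
is the uniform probability measure on
$(\T^d_L)^N\times\{\sum_i|v_i|^2=N\}$. We write $\E$ for its expectation,
$\|\cdot\|$ for the norm of $L^2(\mu)$, and $F_t:=e^{t\LL}F$. Probability
densities with respect to $\mu$ solve \eqref{master} with all velocities
reversed, so the estimates below apply to them as well.

For our first model let $L\ge2$ be an integer, and divide the torus into $L^d$
unit cells. Let $\chi_{ij}$ be the indicator that $x_i$ and $x_j$ lie in the
same cell, and let $n_i:=\sum_j\chi_{ij}\ge1$. Let $R_{ij}$ average over all
rotations of $(v_i,v_j)\in\R^{2d}$, and let $R_{ii}=R_i$ average over the
direction of $v_i$ (its sign, if $d=1$). We set
\begin{equation}\label{kac}
 \Q=\sum_{i\le j}\frac{\chi_{ij}}{n_i}\,(R_{ij}-I)\,.
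\end{equation}
These are Kac's energy conserving collisions \cite{Kac}, normalized so that each
particle has collision frequency one. The terms with $i=j$ ensure this also for
a particle that is alone in its cell. Their total rate is at most $L^d$,
whatever $N$ is. In the formal limit $N\to\infty$ one obtains a
space-inhomogeneous Kac equation with unit collision frequency. For $d=1$,
replacing its gain term by the centered local Maxwellian gives the nonlinear BGK
equation studied by Achleitner, Arnold and Carlen \cite{AAC}.

In all our models $\Q$ is self-adjoint and, for fixed $N$, bounded. Hence
\begin{equation}\label{energy}
 \frac{d}{dt}\|F_t\|^2=-2\cE(F_t)\,,\qquad \cE(F):=-\E[F\,\Q F]\ge0\,.
\end{equation}
The form $\cE$ is far from coercive. For \eqref{kac} it vanishes on every
function of the $N$ positions and the $L^d$ cell energies. Exponential decay can
therefore hold only in the hypocoercive sense of \cite{Vil}.

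For linear and linearized kinetic equations this mechanism is well understood
\cite{Vil,DMS}. In \cite{AAC,AAC2} explicit rates are derived for BGK models by
treating each Fourier mode separately, and they lead to nonlinear stability near
equilibrium. Kac proposed a different route to relaxation: one studies the
linear $N$-particle equation, which involves no linearization, and looks for a
rate that does not depend on $N$. For space-homogeneous gases his conjecture was
proved in \cite{Jan,CCL}, and then for physical collisions in \cite{CGL,CCL2};
see also \cite{Cap,MM}. Gaps of order $L^{-2}$ are known for reversible chains of
immobile sites that exchange energy \cite{GKS,Sas}. Uniform hypocoercive rates
are known for Langevin particles with mean-field forces \cite{GLWZ}, where every
particle has its own heat bath. Gases with free flight and local conservative
collisions are the standard particle approximations of inhomogeneous Boltzmann
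and BGK equations \cite{GM,BPS}. For them we know of no earlier spectral gap or
$L^2$ decay estimate that is uniform in $N$. The obstacles are that $\|\Q\|$ is of
order $N$ and that $\Q$ couples the Fourier modes.

To state our first result we put $\tau:=L^2$ for $d=1$, $\tau:=L^2\log L$ for
$d=2$, and $\tau:=L^d$ for $d\ge3$.

\begin{theorem}\label{th1}
{\bf [decay estimates for Kac collisions]} Let $\Q$ be given by \eqref{kac}.
There are constants $c,C>0$, depending only on $d$, such that the following
holds for all $N\ge2$ and $L\ge2$.
\begin{enumerate}
\item[(a)] If $\E F=0$, then $\|F_t\|^2\le 2e^{-ct/\tau}\|F\|^2$ for $t\ge0$.
\item[(b)] For $t\le c\max(L^2,L^d)$, the norm of $e^{t\LL}$ on $\{\E F=0\}$ is
at least $1/2$.
\item[(c)] If $d\in\{2,3\}$, $N\ge L^d$ and $\E F=0$, then
$$\|F_t\|^2\le 2e^{-ct/L^2}\|F\|^2+CN^3e^{-N^{1/3}}\|F\|_\infty^2\,,
\qquad t\ge0\,.$$
\end{enumerate}
\end{theorem}

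The theorem covers the kinetic limit ($L$ fixed) and the thermodynamic limit
($N/L^d$ fixed). By (b), the time scale in (a) is optimal, except possibly for
the logarithm when $d=2$. By (c), its excess over the hydrodynamic time $L^2$ is
caused by extremely rare states.

Next we take $d=3$ and collisions that also conserve momentum. Let $P_{ij}$
average over the direction of $v_i-v_j$, keeping $v_i+v_j$ and $|v_i-v_j|$
fixed. On the unit torus, with an intensity $a>0$ and a range $r\in(0,\frac14)$,
the collision operator with hard sphere rates is
\begin{equation}\label{hs}
 \Q_{\rm hs}=\frac aN\sum_{i<j}\one_{|x_i-x_j|<r}\,|v_i-v_j|\,(P_{ij}-I)\,.
\end{equation}
We shall also allow for walls, modeled as regions of elastic scatterers. Let
$O\subset\T^3_1$ be an open set that meets every half-line, for instance an
arbitrarily thin neighborhood of the faces of the unit cube. On $\T^3_L$ we define
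$$\W=\frac1L\sum_i\one_O(x_i/L)\,|v_i|\,(R_i-I)\,.$$
Without walls the total momentum is conserved. In that case we restrict $\mu$ to
$\{\sum_iv_i=0\}$, and then $\sum_ix_i\in\T^3_1$ is conserved too.

\begin{theorem}\label{th2}
{\bf [decay estimates for hard sphere rates]} Let $d=3$ and $L=1$.
\begin{enumerate}
\item[(a)] Let $\Q=\Q_{\rm hs}+\W$. There is $\lambda>0$, independent of
$N\ge2$, such that $\E F=0$ implies
$$\|F_t\|^2\le2e^{-\lambda t}\|F\|^2\,,\qquad t\ge0\,.$$
\item[(b)] Let $\Q=\Q_{\rm hs}$. There are $\lambda,c,C>0$, independent of
$N\ge2$, such that $\E[F\,|\sum_ix_i]=0$ implies
$$\|F_t\|^2\le2e^{-\lambda t}\|F\|^2+Ce^{-cN}\|F\|_\infty^2\,,\qquad t\ge0\,.$$
For no $N$ and no $\lambda>0$ can the last term be omitted.
\end{enumerate}
\end{theorem}

In (b) the only randomness comes from collisions that conserve mass, momentum
and energy. Finally, we treat such collisions in a large box.

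\begin{theorem}\label{th3}
{\bf [decay estimate in the thermodynamic limit]} Let $d=3$, $L\ge2$,
$N\ge L^3$ and $\Q=\sum_{i<j}\frac{\chi_{ij}}{n_i}(P_{ij}-I)+\W$. There are
$c,C>0$, depending only on $O$, such that for all $K\ge8$ and $\E F=0$,
$$\|F_t\|^2\le2e^{-ct/(KL^2)}\|F\|^2+CN^3e^{-KN/L^3}\|F\|_\infty^2\,,
\qquad t\ge0\,.$$
\end{theorem}

At fixed density this gives a rate of order $(L^2\log L)^{-1}$, up to a
remainder that is any prescribed negative power of $N$.

Like Kac's conjecture, these are $L^2$ statements. A macroscopic departure from
equilibrium has a density whose norm is exponentially large in $N$. For it,
Theorems \ref{th1}(a) and \ref{th2}(a) give convergence of the full $N$-particle
law within a time $O(N)$, for fixed $L$. They do not give a rate for the
nonlinear limit equation. Also, the rates in Theorem \ref{th2} depend on $a$ and
$r$, so the Boltzmann--Grad limit is not covered.

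We proceed from simpler to harder models. In \S\ref{sec:2} free flight is
replaced by random relocation, which makes the dynamics reversible and coercive.
In \S\ref{sec:3} we keep free flight but consider a single particle. The main
new step is the decoupling argument of \S\ref{sec:41}, which combines the two.
It yields Theorem \ref{th1} in \S\ref{sec:42}, Theorems \ref{th2}(a) and
\ref{th3} in \S\ref{sec:43}, and Theorem \ref{th2}(b) in \S\ref{sec:44}.
Constants $c,C$ never depend on $N$ or $L$, and tori and spheres carry
normalized measures.

\section{Coercive many-particle models}\label{sec:2}

For a set $J$ of labels let $e_J:=\sum_{i\in J}|v_i|^2$. Let $\Pi_J$ be the
conditional expectation given $e_J$ and all particles outside $J$. In particular
$\Pi_i=X_iR_i$, where $X_i$ averages over $x_i$. For $d=3$ let $\Lambda_J$ be the
conditional expectation given, in addition, $\sum_{i\in J}x_i$ and
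$\sum_{i\in J}v_i$.

\subsection{Mean-field models}

We quote two spectral gap theorems. On a sphere centered at the origin of
$\R^n$, $n\ge2$, let $\rho_{pq}$ average over rotations in the $(p,q)$
coordinate plane. Then \cite{CCL}
\begin{equation}\label{gapK}
 \Var g\le\frac4{n+2}\sum_{p<q}\|g-\rho_{pq}g\|^2\,.
\end{equation}
On the sphere of $N\ge2$ velocities in $\R^3$ with given total momentum and
energy one has \cite{CGL,Cap}, with a universal constant,
\begin{equation}\label{gapB}
 \Var g\le\frac CN\sum_{i<j}\|g-P_{ij}g\|^2\,.
\end{equation}

Positions are easily added. Define
$$\cA_\delta(u):=\frac1N\sum_{i<j}\|\one_{e_{ij}\ge\delta}(u-\Pi_{ij}u)\|^2\,.$$
The variance of $u$ is at most the sum of its mean variances in $x$ and in $v$.
The first is at most $\sum_i\|u-X_iu\|^2$ by tensorization, and the second is
bounded by \eqref{gapK} with $n=dN$. Since $I-\Pi_{ij}$ dominates $I-X_i$, as
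well as $I-\rho_{pq}$ for any two coordinates of $(v_i,v_j)$, we get
\begin{equation}\label{mf1}
 \Var u\le C\cA_0(u)\,.
\end{equation}
Similarly, with $\Lambda:=\Lambda_{\{1,\dots,N\}}$,
\begin{equation}\label{mf2}
 \|u-\Lambda u\|^2\le\frac CN\sum_{i<j}\|u-\Lambda_{ij}u\|^2\,.
\end{equation}
Here the velocity part is \eqref{gapB}. For the position part, averaging over
$(x_i+y,x_j-y)$ annihilates the character $\exp(\mathrm i\sum_mk_m\cdot x_m)$ if
$k_i\ne k_j$, and fixes it otherwise. Unless the character is a function of
$\sum_mx_m$, there are at least $N-1$ pairs with $k_i\neq k_j$. Both
\eqref{mf1} and \eqref{mf2} hold for any values of the conserved quantities, so
they also apply to subsystems.

\subsection{A model with frozen cold pairs}

Slow particles hardly move, so we need \eqref{mf1} without the pairs of low
energy. We use a third particle as a catalyst, in the spirit of \cite{Cap,Sas},
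together with a Lyapunov function as in \cite{BBCG}.

\begin{lemma}\label{lem1}
There is $\delta\in(0,\frac14)$, depending only on $d$, such that
$\Var u\le C\cA_\delta(u)$ for all $N\ge2$ and $u\in L^2(\mu)$.
\end{lemma}

\begin{proof}
\underline{Step 1: three particles.} Consider three particles with total energy
at least $\frac12$, and let $u$ have mean zero. If $|v_2|^2<\delta$, then
$e_{13}\ge\frac14$. Hence $\Pi_{13}\one_{e_{12}<\delta}\le C\sqrt\delta$
everywhere, and
$$\|\one_{e_{12}<\delta}(u-\Pi_{12}u)\|^2\le\|\one_{e_{12}<\delta}\,u\|^2
\le2\|\one_{e_{13}\ge\delta}(u-\Pi_{13}u)\|^2+C\sqrt\delta\,\|u\|^2\,.$$
We insert this and its permutations into \eqref{mf1}, and fix $\delta$ so small
that the last term can be absorbed. Thus, in the $N$-particle system,
\begin{equation}\label{three}
 \|\one_{e_{ijm}\ge1/2}(u-\Pi_{ijm}u)\|^2\le
 C\sum_{\{k,l\}\subset\{i,j,m\}}\|\one_{e_{kl}\ge\delta}(u-\Pi_{kl}u)\|^2\,.
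\end{equation}

\underline{Step 2: well distributed energy.} Let
$\Psi:=\frac1N\sum_i|v_i|^4\ge1$. A prime will denote evaluation after
resampling the pair $(i,j)$ according to $\Pi_{ij}$, so that
$\|u-\Pi_{ij}u\|^2=\frac12\E|u-u'|^2$. The particles with $|v_m|^2\ge\frac12$
carry energy at least $N/2$. By Cauchy--Schwarz there are at least $N/(4\Psi)$
of them, and none belongs to a pair with $e_{ij}<\delta$. Therefore
$$\one_{\Psi\le K}\one_{e_{ij}<\delta}\le\frac{4K}N\sum_{m\ne i,j}
\one_{e_{ijm}\ge1/2}\,.$$
Since $I-\Pi_{ij}\le I-\Pi_{ijm}$, inequality \eqref{three} gives, for $K\ge1$,
\begin{equation}\label{good}
 \frac1N\sum_{i<j}\E\big[\one_{\Psi\le K}|u-u'|^2\big]\le CK\cA_\delta(u)\,.
\end{equation}

\underline{Step 3: concentrated energy.} The form $\cA_\delta$ belongs to the
generator $\mathbf G=\frac1N\sum_{i<j}\one_{e_{ij}\ge\delta}(\Pi_{ij}-I)$. From
$\Pi_{ij}(|v_i|^4+|v_j|^4)=\frac{d+2}{2d+2}\,e_{ij}^2\le\frac34e_{ij}^2$ we
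obtain
$$\mathbf G\Psi\le\frac1{N^2}\sum_{i<j}\Big(-\frac{|v_i|^4+|v_j|^4}4
+\frac32|v_i|^2|v_j|^2+\frac{\delta^2}4\Big)\le1-\frac\Psi8\,.$$
The inequality $(\Psi-\Psi')(g^2/\Psi-g'^2/\Psi')\le(g-g')^2$ implies
$-\E[g^2\,\mathbf G\Psi/\Psi]\le\cA_\delta(g)$. Hence
\begin{equation}\label{hardy}
 \|g\|^2\le16\,\cA_\delta(g)\qquad\text{if } g=0\text{ on }\{\Psi<16\}\,.
\end{equation}

\underline{Step 4: gluing.} Let $\E u=0$ and
$\zeta:=\min\{1,\epsilon\log_+(\Psi/16)\}$. With
$q_{ij}:=(|v_i|^4+|v_j|^4)/(N\Psi)\le1$ we have
$1-q_{ij}/2\le\Psi'/\Psi\le1+q_{ij}$. So
$|\zeta-\zeta'|^2\le\epsilon^2q_{ij}$, while $\frac1N\sum_{i<j}q_{ij}\le1$. Using
also \eqref{good} with $K=16e^{1/\epsilon}$, we find
$$\cA_\delta(\zeta u)\le2\cA_\delta(u)+\epsilon^2\|u\|^2\,,\qquad
\cA_0((1-\zeta)u)\le C_\epsilon\cA_\delta(u)+\epsilon^2\|u\|^2\,.$$
Now \eqref{hardy} and \eqref{mf1} yield
$$\|u\|^2\le2\|\zeta u\|^2+2\Var((1-\zeta)u)
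\le C_\epsilon\cA_\delta(u)+C\epsilon^2\|u\|^2\,,$$
and we choose $\epsilon$ small.
\end{proof}

\subsection{A model with local collisions}

We keep this $\delta$ from now on. In the next model, particles that are not too
slow relocate at random, and energy is exchanged only in local collisions. Put
$$\one_i:=\one_{|v_i|^2\ge\delta/4}\,,\qquad
\gamma_i:=\one_i\,|u-\Pi_iu|^2\,.$$
Let $\kappa\ge0$ be a bounded symmetric kernel on the torus with
$\int\kappa(x,y)\,dx=1$, and write $\kappa_{ij}=\kappa(x_i,x_j)$ and
$\varrho_i:=\frac1N\sum_{j\ne i}\kappa_{ij}$. We treat both collision rules at
once. Either $\Theta_{ij}:=R_{ij}$ and $Y_{ij}:=\{e_{ij}\ge\delta\}$, or $d=3$,
$\Theta_{ij}:=P_{ij}$ and
$Y_{ij}:=\{e_{ij}\ge\delta,\ |v_i\cdot v_j|\le e_{ij}/4\}$. In the second case
$|v_i-v_j|^2\ge\delta/2$ on $Y_{ij}$.

\begin{lemma}\label{lem2}
With $C$ depending only on $d$,
\begin{equation}\label{static}
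 \Var u\le C\sum_i\E\big[(1+\varrho_i)\gamma_i\big]
 +\frac CN\sum_{i<j}\E\big[\kappa_{ij}\one_{Y_{ij}}|u-\Theta_{ij}u|^2\big]\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i,j$, the other particles, and $e=e_{ij}\ge\delta$. Write
$\E_0=\Pi_{ij}$ and $\E_1=\E_0[\kappa_{ij}\,\cdot\,]$, and drop the indices of
$\Theta$ and $Y$. Let $\alpha:=|v_i|^2/e$ and
$A:=\{\frac14\le\alpha\le\frac34\}$. Then $\bar u:=\Pi_i\Pi_ju$ is a function of
$\alpha$, and we put $b:=2\int_{1/4}^{3/4}\bar u\,d\alpha$. In
$u-\bar u=(u-\Pi_iu)+\Pi_i(u-\Pi_ju)$ the last term does not depend on $x_i$.
Hence
\begin{equation}\label{p1}
 \E_1[\one_A|u-\bar u|^2]\le2\E_1\gamma_i+2\E_0\gamma_j\,.
\end{equation}

The set $Y$ is invariant under collisions. Starting from $Y$, the value of
$\alpha$ after a collision has a density bounded below on $[\frac14,\frac34]$.
Indeed, for $R_{ij}$ it has the Beta$(\frac d2,\frac d2)$ law. For $P_{ij}$ it is
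uniform on an interval centered at $\frac12$, of length
$(1-4(v_i\cdot v_j)^2/e^2)^{1/2}\ge\sqrt3/2$. So
$|\Theta u-b|^2\le C\,\Theta(\one_A|\Theta u-\bar u|^2)$ on $Y$, which gives
\begin{equation}\label{p2}
 \E_1[\one_Y|u-b|^2]\le C\,\E_1[\one_Y|u-\Theta u|^2]
 +C\,\E_1[\one_A|u-\bar u|^2]\,.
\end{equation}
Finally $\Pi_i(\kappa_{ij}\one_Y)\ge\frac12$, so that
\begin{align*}
 \E_0[\one_{\alpha\ge1/2}|u-b|^2]
 &\le2\E_0\gamma_i+4\E_1[\one_{\alpha\ge1/2}\one_Y|\Pi_iu-b|^2]\\
 &\le2\E_0\gamma_i+8\E_1\gamma_i+8\E_1[\one_Y|u-b|^2]\,.
\end{align*}
The same holds on $\{\alpha<\frac12\}$ with $j$ in place of $i$. Together with
\eqref{p1} and \eqref{p2} this shows
$$\E_0|u-\Pi_{ij}u|^2\le C\,\E_0\big[(1+\kappa_{ij})(\gamma_i+\gamma_j)
+\kappa_{ij}\one_Y|u-\Theta u|^2\big]\,.$$
We integrate, sum over the pairs and apply Lemma \ref{lem1}.
\end{proof}

\section{Hypocoercive one-particle models}\label{sec:3}

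In this section a single particle moves with fixed speed in the direction
$\omega\in S^{d-1}$, and $R$ denotes the average over $\omega$. Both estimates
are of a familiar type. We need them with a source term, and include the proofs.

The first one concerns a single Fourier mode. For $d=1$ it corresponds to the
two velocity model in \cite[\S4.1]{AAC}.

\begin{lemma}\label{lem3}
Let $\xi\in\R^d$, and let $g:[0,1]\to L^2(S^{d-1})$ solve
$(\partial_t+\mathrm i\,\xi\cdot\omega)g=f$. Then
$$\min(1,|\xi|^2)\,\|g(0)\|^2\le C\int_0^1\big(\|f\|^2+\|g-Rg\|^2\big)\,dt\,.$$
\end{lemma}

\begin{proof}
The operator $\int_0^1e^{\mathrm it\xi\cdot\omega}R\,e^{-\mathrm it\xi\cdot\omega}dt$
has the kernel $\int_0^1e^{\mathrm it\xi\cdot(\omega-\omega')}dt$, whose modulus
is at most $1-c\min(1,|\xi\cdot(\omega-\omega')|^2)$. Its Hilbert--Schmidt norm is
therefore at most $1-c\min(1,|\xi|^2)$, with a smaller $c$. This proves the claim
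for the free solution $e^{-\mathrm it\xi\cdot\omega}g(0)$, which differs from
$g(t)$ by at most $\int_0^1\|f\|\,dt$ in norm.
\end{proof}

In the second estimate scattering acts only on a part of the torus, as in the
geometric control theory of \cite{BS,HL,DHHM}. The local step follows
\cite{AAMN}. It uses the Ne\v cas inequality \cite[Ch.~I, \S2]{GR}: on a bounded
connected Lipschitz domain,
$\inf_{b\in\R}\|\phi-b\|_{L^2}\le C\|\nabla\phi\|_{H^{-1}}$.

\begin{lemma}\label{lem4}
Let $U\subset\T^3_1$ be a finite union of open balls of radii less than
$\frac12$, let $\ell\ge2$, and put
$w_U(y,\omega):=\int_0^\ell\one_U(y+t\omega)\,dt$. There is $C=C(U,\ell)$ such
that for every $s>0$ and every $L^2$ solution of
$(\partial_t+s\,\omega\cdot\nabla_y)g=f$,
$$\inf_{b\in\R}\|w_U^{1/2}(g(0)-b)\|^2\le
C\int_0^{\ell/s}\big(s^{-1}\|f\|^2+s\|\one_U(g-Rg)\|^2\big)\,dt\,.$$
\end{lemma}

\begin{proof}
By rescaling time we may take $s=1$. Call the integral on the right $D$, and let
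$B$ be one of the balls. With $\phi=Rg$ we have
$(\partial_t+\omega\cdot\nabla)\phi=f-(\partial_t+\omega\cdot\nabla)(g-\phi)$.
Averaging against $1$ and $\omega$ gives
$\|\nabla_{t,y}\phi\|^2_{H^{-1}((0,\ell)\times B)}\le CD$. So there is a constant
$b_B$ with $\int_0^\ell\|\one_B(g-b_B)\|^2dt\le CD$. Integrating along
characteristics we get $\|w_B^{1/2}(g(0)-b_B)\|^2\le CD$. For any two balls
$B,B'$, the function $\min(w_B,w_{B'})$ is positive on a set of positive measure,
because $\ell\ge2$. Hence $|b_B-b_{B'}|^2\le CD$, and the claim follows.
\end{proof}

\section{Space-inhomogeneous Kac gases}\label{sec:4}

\subsection{Decoupling a few particles}\label{sec:41}

For a bounded damping, one usually proves decay by comparing the damped flow with
the free flow \cite{Har}. Here this would cost a factor $\|\Q\|\sim N$. Instead we
let only one or two particles fly freely, while the others go on colliding. For a
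set $J$ of labels write
$$\LL=\TT_J+\LL^J+\B_J\,,\qquad \TT_J:=\sum_{i\in J}v_i\cdot\nabla_{x_i}\,.$$
Here $\LL^J$ generates the gas from which the particles in $J$ have been removed.
In $\LL^J$ the numbers $n_k$ count only the remaining particles, and the factor
$a/N$ in \eqref{hs} is kept. The operator $\B_J$ is the difference of the two
collision operators, including the walls.

\begin{lemma}\label{lem5}
Let $h_J(t):=e^{t\LL^J}F_{T-t}$ for $0\le t\le T$. Then $h_J(0)=F_T$, and
$(\partial_t+\TT_J)h_J=f_J$ in the mild sense, where
$f_J(t):=-e^{t\LL^J}\B_JF_{T-t}$. Moreover,
\begin{equation}\label{commute}
 \|Ah_J(t)\|\le\|AF_{T-t}\|\,,\qquad\|Af_J(t)\|\le\|A\B_JF_{T-t}\|
\end{equation}
for every operator $A$ composed of bounded multipliers and collision averages
that involve only the particles in $J$.
\end{lemma}

\begin{proof}
The Markov semigroups $e^{t\TT_J}$ and $e^{t\LL^J}$ preserve $\mu$ and act on
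different particles. Their product is the semigroup generated by $\LL-\B_J$, and
$\B_J$ is bounded. Duhamel's formula gives
$e^{t\TT_J}h_J(t)=F_T+\int_0^te^{s\TT_J}f_J(s)\,ds$. Finally, $e^{t\LL^J}$ is a
contraction that commutes with $A$.
\end{proof}

With the other variables frozen, $h_J$ solves a free transport equation for the
particles in $J$, so \S\ref{sec:3} applies to it. The point is that the right
hand sides in \eqref{commute} are controlled by the share of the dissipation that
belongs to $J$. After summation over $J$, these shares add up to a constant
multiple of $\cE$. Each proof will then be completed by the following lemma.

\begin{lemma}\label{lem6}
Let $M\ge1$, $T_0>0$ and $\beta\ge0$. Suppose that for all $T\ge T_0$,
$$\|F_T\|^2\le M\big(\Delta+T_0\,\cE(F_T)\big)+\beta\,,\qquad
\Delta:=\int_{T-T_0}^T\cE(F_t)\,dt\,.$$
Then $\|F_t\|^2\le2e^{-t/(4MT_0)}\|F\|^2+\beta$ for all $t\ge0$.
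\end{lemma}

\begin{proof}
Let $a_n:=\|F_{2nT_0}\|^2$. We average the hypothesis over
$T\in[(2n+1)T_0,(2n+2)T_0]$ and use \eqref{energy}. This gives
$a_{n+1}\le M(a_n-a_{n+1})+\beta$, that is,
$a_{n+1}-\beta\le\frac M{M+1}(a_n-\beta)$. It remains to note that
$\frac M{M+1}\le e^{-1/(2M)}$ and that $\|F_t\|$ is nonincreasing.
\end{proof}

In the rest of the paper $u:=F_T$ with $T\ge T_0$, and $\Delta$ is as in Lemma
\ref{lem6}. Note that $u$ inherits the centering of $F$, and that
$\|u\|_\infty\le\|F\|_\infty$.

\subsection{Kac collisions}\label{sec:42}

\begin{proof}[Proof of Theorem \ref{th1}(a)]
Put $a_{kl}:=\chi_{kl}/n_k$, so that
$\cE(F)=\sum_{k\le l}\E[a_{kl}|F-R_{kl}F|^2]$. Since $I-R_i\le I-R_{ij}$ and
$\sum_ja_{ij}=1$,
\begin{equation}\label{flip}
 \sum_i\|F-R_iF\|^2\le2\cE(F)\,.
\end{equation}
Next, $\B_i=\sum_{k\le l}b^i_{kl}(R_{kl}-I)$, where $k,l$ run through the $n=n_i$
particles in the cell of $x_i$. We have $b^i_{kl}=\frac1n$ if $i\in\{k,l\}$, and
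$b^i_{kl}=-\frac1{n(n-1)}$ otherwise. Hence $\sum_{k\le l}|b^i_{kl}|\le\frac32$
and $\sum_i|b^i_{kl}|\le3a_{kl}$. By Cauchy--Schwarz,
\begin{equation}\label{Bi}
 \sum_i\|\B_iF\|^2\le5\,\cE(F)\,.
\end{equation}

For a function $g$ on $\T^d_L$ with Fourier coefficients $\hat g_k$,
$k\in\frac{2\pi}L\Z^d$, let $[g]^2:=\sum_k\min(1,|k|^2)|\hat g_k|^2$. We write
$[u]_i$ for this seminorm in the variable $x_i$. Take $T_0=1$, and apply Lemma
\ref{lem3} to each Fourier mode of $h_i$, with $\xi=|v_i|k$ and with $|v_i|$ and
the other particles frozen. By \eqref{commute}, \eqref{flip} and \eqref{Bi},
\begin{equation}\label{modes}
 \sum_i\E\big[\one_i\,[u]_i^2\big]\le
 C\sum_i\int_{T-1}^T\big(\|\B_iF_t\|^2+\|F_t-R_iF_t\|^2\big)dt\le C\Delta\,.
\end{equation}

We use Lemma \ref{lem2} with $\kappa_{ij}=L^d\chi_{ij}$. As a function of $x_i$,
the weight $w:=1+\varrho_i$ has mean at most $2$ and supremum at most $2L^d$.
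Split a function $g$ of mean zero into the parts $g^\flat$ and $g^\sharp$ with
frequencies $|k|\le1$ and $|k|>1$. Then $\|g^\sharp\|_2\le[g]$ and
$$\|g^\flat\|_\infty^2\le[g]^2\sum_{0<|k|\le1}|k|^{-2}\le C\tau[g]^2\,.$$
Since $L^d\le C\tau$, it follows that
\begin{equation}\label{trace}
 \int w|g|^2\le C\tau[g]^2\,.
\end{equation}
We apply this to the first term of $u-\Pi_iu=(u-X_iu)+X_i(u-R_iu)$. The second
term does not depend on $x_i$. By \eqref{modes} and \eqref{flip}, the first sum in
\eqref{static} is thus at most $C\tau\Delta+C\cE(u)$. The second term in
\eqref{static} is at most $CL^d\cE(u)$, because $n_i\le N$. So
$\|u\|^2\le C\tau(\Delta+\cE(u))$, and Lemma \ref{lem6} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(b)]
Let $k\in\frac{2\pi}L\Z^d$ with $|k|=2\pi/L$, and
$F=e^{\mathrm ik\cdot x_1}(1+\mathrm ik\cdot v_1)$. Since $\Q v_1=-v_1$, we have
$\LL F=-(k\cdot v_1)^2e^{\mathrm ik\cdot x_1}$. Hence
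$\|F_t-F\|\le CtL^{-2}\|F\|$, which settles the range $t\le cL^2$.

For $t\le cL^d$ we put all but one particle almost at rest into one cell. Let
$\varphi\not\equiv0$ be smooth and supported in that cell, and let $F$ be the
multiple of
$$\one_{|v_2|^2+\dots+|v_N|^2\le\epsilon}\;\prod_{j\ge2}\varphi(x_j)$$
with norm one. As $\epsilon\to0$, both $\E F$ and $\|\TT F\|$ tend to zero. Only
collisions of particle $1$ with another particle change $F$, and they require
$x_1$ to lie in the chosen cell. So $\cE(F)\le L^{-d}$. By Cauchy--Schwarz for the
form $\cE$ and by \eqref{energy},
$$\E[FF_t]\ge1-t\|\TT F\|-\int_0^t\sqrt{\cE(F)\cE(F_s)}\,ds
\ge1-o(1)-\sqrt{tL^{-d}}\,.$$
The claim follows by applying $e^{t\LL}$ to $F-\E F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(c)]
Let $\bar n:=N/L^d\ge1$, and let $\bar n\varrho(x)$ be the number of particles in
the cell of $x$. Under $\mu$ the positions are independent and uniform. By
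Chernoff's bound,
\begin{equation}\label{chernoff}
 \mu\big(m\text{ given cells contain at least }s\text{ particles}\big)
 \le(em\bar n/s)^s\,,\qquad s\ge m\bar n\,.
\end{equation}
Take $q=L^d/m$ and $s=e^3m\bar nq^{1/3}\ge\max(3m,N^{1/3})$. There are at most
$(eq)^m$ sets of $m$ cells. So the $m$th largest cell value of $\varrho$ exceeds
$e^3q^{1/3}$ with probability at most $(eq)^m(e^2q^{1/3})^{-s}\le e^{-s}$. Summing
over $m$, we see that $\Omega:=\{\int\varrho^2\le3e^6\}$ satisfies
$\mu(\Omega^c)\le Ne^{-N^{1/3}}$.

On $\Omega$ we have $\varrho\le CL^{d/2}\le CL^2$, and therefore
$\kappa_{ij}/N=\varrho(x_i)a_{ij}\le CL^2a_{ij}$. The event
$\{X_i(\varrho_i^2)\le3e^6\}$ contains $\Omega$ and does not depend on particle
$i$. On this event $\|w\|_2\le C$ and $\|w\|_\infty\le CL^2$. With the Sobolev
inequality $\|g^\flat\|_4\le CL\|\nabla g^\flat\|_2$, the bound \eqref{trace}
improves there to
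$$\int w|g|^2\le2\|w\|_2\|g^\flat\|_4^2+2\|w\|_\infty\|g^\sharp\|_2^2
\le CL^2[g]^2\,.$$
On $\Omega^c$ we bound the total integrand in \eqref{static} by
$CNL^d\|F\|_\infty^2$. The proof of (a) now gives
$$\|u\|^2\le CL^2(\Delta+\cE(u))+CN^3e^{-N^{1/3}}\|F\|^2_\infty\,,$$
and we conclude with Lemma \ref{lem6}.
\end{proof}

\subsection{Momentum conserving collisions with walls}\label{sec:43}

By compactness of $\T^3_1\times S^2$ there are a finite union of balls
$U\subset O$ and a length $\ell\ge2$ such that $w_U\ge c$ everywhere. Put
$T_0:=2\ell L/\sqrt\delta$. Where $\one_i=1$, we apply Lemma \ref{lem4} to $h_i$
with $y=x_i/L$ and $s=|v_i|/L$. By \eqref{commute},
\begin{equation}\label{wall}
 \E\gamma_i\le C\int_{T-T_0}^T\Big(L\,\big\|\one_i|v_i|^{-1/2}\B_iF_t\big\|^2
 +\mathcal W_i(F_t)\Big)dt\,,
\end{equation}
where $\mathcal W_i(F):=L^{-1}\E[\one_O(x_i/L)|v_i||F-R_iF|^2]$ and
$\sum_i\mathcal W_i\le\cE$. The wall part of $\B_i$ contributes to \eqref{wall}
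just another multiple of $\mathcal W_i$. So only the collision part
$\B_i^{\rm c}$ remains to be estimated.

\begin{proof}[Proof of Theorem \ref{th2}(a)]
Define
$$\Gamma_i(F):=\frac aN\sum_{j\ne i}\one_{|x_i-x_j|<r}|v_i-v_j|\,|F-P_{ij}F|^2\,,
\qquad\text{so that}\qquad\sum_i\E\Gamma_i(F)\le2\cE(F)\,.$$
The energy constraint gives $\frac1N\sum_j|v_i-v_j|\le1+|v_i|$. By
Cauchy--Schwarz,
\begin{equation}\label{Bhs}
 |\B^{\rm c}_iF|^2\le a(1+|v_i|)\,\Gamma_i(F)\,.
\end{equation}
Thus \eqref{wall} yields $\sum_i\E\gamma_i\le C\Delta$. In Lemma \ref{lem2} we
take for $\kappa$ the normalized indicator of $\{|x-y|<r\}$. Then
$\varrho_i\le C$, and $|v_i-v_j|\ge c$ on $Y_{ij}$. Hence
$\|u\|^2\le C(\Delta+\cE(u))$, and Lemma \ref{lem6} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The proof of \eqref{Bi} gives $\sum_i\|\B_i^{\rm c}F\|^2\le5\cE(F)$. So
$\sum_i\E\gamma_i\le CL\Delta$ by \eqref{wall}. Take $\kappa_{ij}=L^3\chi_{ij}$,
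and $\varrho$, $a_{ij}$ as in \S\ref{sec:42}. By \eqref{chernoff}, we have
$\max\varrho\le K$ outside a set of measure $Ne^{-KN/L^3}$. Where this holds,
$\varrho_i\le K$ and $\kappa_{ij}/N\le Ka_{ij}$. Lemma \ref{lem2} gives
$$\|u\|^2\le CKL\Delta+CK\cE(u)+CN^3e^{-KN/L^3}\|F\|_\infty^2\,.$$
We apply Lemma \ref{lem6} with $M=CKL$, and recall that $T_0$ is of order $L$.
\end{proof}

\subsection{Hard sphere rates on the torus}\label{sec:44}

We now prove Theorem \ref{th2}(b). A single particle can no longer change its
direction on its own, so we decouple pairs. Some pairs never meet, and for them we
use a third particle. We may assume that $N$ is large, since otherwise the estimate
holds by the choice of $C$. Sums run over ordered tuples of distinct labels. Put
$$d_{ij}:=|u-\Lambda_{ij}u|^2\,,\qquad\cD:=\frac1N\sum_{i,j}\E d_{ij}\,,\qquad
g_{ijm}:=u-\Lambda_{ijm}u\,.$$
Applying \eqref{mf2} to $N$ and to three particles gives
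\begin{equation}\label{D}
 \|u\|^2\le C\cD\,,\qquad\frac1{N^2}\sum_{i,j,m}\|g_{ijm}\|^2\le C\cD\,.
\end{equation}
So we have to bound $\cD$ by $\Delta$.

The set $U:=\{y\in\T^3_1:|2y|<r\}$ consists of eight balls. Choose a trigonometric
polynomial $p\le\one_U$ with positive mean, and let $\mathcal K\subset S^2$ be the
finite set of directions of its nonzero frequencies. With
$V_{ij}:=(1+e_{ij})^{1/2}$ we define
$$S_{ij}(\theta):=\{|v_i-v_j|\ge\theta V_{ij}\}\,,\qquad
B_{ij}(\theta):=\Big\{\min_{k\in\mathcal K}|k\cdot(v_i-v_j)|<\theta V_{ij}\Big\}\,.$$
The set $S_{ij}(\theta)$ is $\Lambda_{ij}$-invariant, and
$S_{ij}(\theta)^c\subset B_{ij}(\theta)$. We shall fix $\eta\in(0,\frac14]$ in
Step 1, and choose $\epsilon\in(0,\eta/8]$ small at the end. Constants depend on
$\epsilon$ only where indicated.

\medskip\noindent
\underline{Step 1: typical configurations.}
Let $H_{im}:=S_{im}(\eta)\cap\{|x_i-x_m|<r/2\}$. We claim that there is a set
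$\Omega$ with $\mu(\Omega^c)\le e^{-c_\epsilon N}$ on which, for all $i$,
\begin{equation}\label{typical}
 \sum_j\one_{S_{ij}(\epsilon)^c}\le C\epsilon^{2/3}N\,,\qquad
 \sum_m\one_{H_{im}}\ge c_0N+1\,.
\end{equation}
Indeed, the velocities have the law of $(G_i-\bar G)/\sigma$, where the $G_i$ are
independent standard Gaussian vectors with empirical mean $\bar G$, and
$\sigma^2=\frac1N\sum_i|G_i-\bar G|^2$. Up to an exponentially small probability,
$\sigma\le2$, and the empirical distribution function of the first components of
the $G_i$ is uniformly within $\epsilon$ of the Gaussian one. (The latter fails
with probability at most $2e^{-2N\epsilon^2}$, see \cite{Mas}.) Then each ball of
radius $b$ contains at most $C(b+\epsilon)N$ velocities.

Let $\epsilon\le\theta\le\frac14$ and $\langle v\rangle:=(1+|v|^2)^{1/2}$. On
$S_{ij}(\theta)^c$ we have
$V_{ij}\le2\min(\langle v_i\rangle,\langle v_j\rangle)$. If
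$\langle v_i\rangle\le\theta^{-1/3}$, this confines $v_j$ to the ball of radius
$2\theta^{2/3}$ around $v_i$. Otherwise $\langle v_j\rangle\ge\theta^{-1/3}/2$,
which is possible for at most $8\theta^{2/3}N$ labels $j$. In both cases
$\sum_j\one_{S_{ij}(\theta)^c}\le C_1\theta^{2/3}N$, with $C_1$ universal. Since the
positions are independent and uniform, every particle has at least $3c_0N$ others
within distance $r/2$, with $c_0=c_0(r)$, again up to an exponentially small
probability. Fixing $\eta$ with $C_1\eta^{2/3}\le c_0$ proves \eqref{typical}.

In all sums below, $\Omega^c$ contributes at most a multiple of
$\beta:=Ne^{-c_\epsilon N}\|F\|_\infty^2$.

\medskip\noindent
\underline{Step 2: bad velocities are unlikely after resampling.}
Each component of a uniform point on a sphere of radius $b$ in $\R^3$ is uniform on
an interval of length $2b$. Therefore
\begin{align}
 \Lambda_{ij}\one_{B_{ij}(\epsilon^2)}&\le C\epsilon
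 \qquad\text{on }S_{ij}(\epsilon)\,,\label{s1}\\
 \Lambda_{im}\one_{B_{ij}(\epsilon)}&\le C\epsilon
 \qquad\text{on }A_{ijm}:=S_{im}(\eta/2)\cap\{|v_j|\le2V_{im}\}\,.\nonumber
\end{align}
For the second bound, note that $v_i$ is resampled on a sphere of radius at least
$\eta V_{im}/4$, on which $V_{ij}\le3V_{im}$. As $A_{ijm}$ is
$\Lambda_{im}$-invariant, \eqref{D} implies
\begin{equation}\label{s2}
 \frac1{N^2}\sum_{i,j,m}\E\big[\one_{B_{ij}(\epsilon)\cap A_{ijm}}
 |\Lambda_{im}g_{ijm}|^2\big]\le C\epsilon\cD\,.
\end{equation}

\medskip\noindent
\underline{Step 3: pairs that meet.}
In $h_{ij}(t)$ we substitute
$$x_i=z+t\bar v+y\,,\quad x_j=z+t\bar v-y\,,\quad
v_i=\bar v+s\omega\,,\quad v_j=\bar v-s\omega\,.$$
The map $(z,y)\mapsto(x_i,x_j)$ preserves the measure of $\T^3_1\times\T^3_1$.
Freeze $z,\bar v,s$ and the other particles. Then $\partial_t+\TT_{ij}$ becomes
$\partial_t+s\,\omega\cdot\nabla_y$, the operator $P_{ij}$ becomes $R$, and
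$\Lambda_{ij}$ is the average over $(y,\omega)$. The condition $|x_i-x_j|<r$ reads
$y\in U$.

Let $M_{ij}:=B_{ij}(\epsilon^2)^c\cup\{|x_i-x_j|<r/2\}$. On the second of these
sets, $w_U\ge r/4$. On the first, $|k\cdot\omega|\ge\epsilon^2/2$ for all
$k\in\mathcal K$, and so
$w_U\ge\int_0^\ell p(y+t\omega)\,dt\ge c\ell-C\epsilon^{-2}$. We fix
$\ell=\ell(\epsilon)\ge2$ such that $w_U\ge r/4$ on all of $M_{ij}$.

On $S_{ij}(\epsilon)$ we have $s\ge\epsilon V_{ij}/2$, and we put
$T_0:=2\ell/\epsilon$. As in \eqref{Bhs},
$|\B_{ij}F|^2\le CV_{ij}(\Gamma_i(F)+\Gamma_j(F))$. Lemmas \ref{lem4} and
\ref{lem5} give
\begin{align*}
 &\frac1N\sum_{i,j}\E\Big[\one_{S_{ij}(\epsilon)}
 \inf_{b\in\R}\Lambda_{ij}\big(\one_{M_{ij}}|u-b|^2\big)\Big]\\
 &\quad\le\frac{C_\epsilon}N\sum_{i,j}\int_{T-T_0}^T
 \E\Big[\frac{|\B_{ij}F_t|^2}{V_{ij}}
 +\one_{|x_i-x_j|<r}|v_i-v_j||F_t-P_{ij}F_t|^2\Big]dt\le C_\epsilon\Delta\,.
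\end{align*}
To replace $b$ by $\Lambda_{ij}u$ we use the identity
$$(b-\Lambda_{ij}u)\,\Lambda_{ij}\one_{M_{ij}}
=\Lambda_{ij}\big(\one_{M_{ij}}(b-u)\big)
-\Lambda_{ij}\big(\one_{M_{ij}^c}(u-\Lambda_{ij}u)\big)\,.$$
By \eqref{s1}, $\Lambda_{ij}\one_{M^c_{ij}}\le C\epsilon\le\frac12$ on
$S_{ij}(\epsilon)$. Cauchy--Schwarz then yields
\begin{equation}\label{meet}
 \frac1N\sum_{i,j}\E\big[\one_{S_{ij}(\epsilon)\cap M_{ij}}\,d_{ij}\big]
 \le C_\epsilon\Delta+C\epsilon\cD\,.
\end{equation}Note that $H_{ij}\subset S_{ij}(\epsilon)\cap M_{ij}$.

\medskip\noindent
\underline{Step 4: pairs with an almost resonant relative velocity.}
Let $E_{ij}:=S_{ij}(\epsilon)\cap B_{ij}(\epsilon^2)\cap\{|v_j|\le|v_i|\}$. On
$\Omega$ we have $1\le(c_0N)^{-1}\sum_{m\ne j}\one_{H_{im}}$. We insert this
factor, and we write
$$u-\Lambda_{ij}u=(u-\Lambda_{im}u)+\Lambda_{im}g_{ijm}-\Lambda_{ij}g_{ijm}\,.$$
Since $E_{ij}\cap H_{im}\subset B_{ij}(\epsilon)\cap A_{ijm}$, and by \eqref{s1},
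$$\E[\one_{E_{ij}\cap H_{im}}d_{ij}]\le3\E[\one_{H_{im}}d_{im}]
+3\E\big[\one_{B_{ij}(\epsilon)\cap A_{ijm}}|\Lambda_{im}g_{ijm}|^2\big]
+C\epsilon\|g_{ijm}\|^2\,.$$
The three terms are summed with \eqref{meet}, \eqref{s2} and \eqref{D}. By the
symmetry in $i$ and $j$,
\begin{equation}\label{res}
 \frac1N\sum_{i,j}\E\big[\one_{S_{ij}(\epsilon)\cap B_{ij}(\epsilon^2)}\,d_{ij}\big]
 \le C_\epsilon\Delta+C\epsilon\cD+C\beta\,.
\end{equation}

\medskip\noindent
\underline{Step 5: pairs with a small relative velocity.}
Let $Z=Z_{ijm}$ be the smallest $\Lambda_{ij}$-invariant set that contains
$S_{ij}(\epsilon)^c\cap S_{im}(\eta)$. On $S_{ij}(\epsilon)^c$ we have
$|v_j|\le V_{ij}\le2V_{im}$, and resampling the pair moves $v_i$ by at most
$2\epsilon V_{im}$. As $\epsilon\le\eta/8$, it follows that
$Z\subset S_{ij}(\epsilon)^c\cap A_{ijm}$. Hence
\begin{align*}
 \E[\one_Zd_{ij}]&=\|\one_Z(I-\Lambda_{ij})g_{ijm}\|^2\le\|\one_Z\,g_{ijm}\|^2\\
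 &\le2\E[\one_{S_{ij}(\epsilon)^c}\,d_{im}]
 +2\E\big[\one_{B_{ij}(\epsilon)\cap A_{ijm}}|\Lambda_{im}g_{ijm}|^2\big]\,.
\end{align*}
On $\Omega$ we have
$\one_{S_{ij}(\epsilon)^c}\le(c_0N)^{-1}\sum_m\one_{Z_{ijm}}$. We sum the first
term on the right over $j$ using \eqref{typical}, and the second using \eqref{s2}.
This gives
\begin{equation}\label{slow}
 \frac1N\sum_{i,j}\E\big[\one_{S_{ij}(\epsilon)^c}\,d_{ij}\big]
 \le C\epsilon^{2/3}\cD+C\beta\,.
\end{equation}
Adding \eqref{meet}, \eqref{res} and \eqref{slow}, we arrive at
$\cD\le C_\epsilon\Delta+C\epsilon^{2/3}\cD+C\beta$. We fix $\epsilon$ with
$C\epsilon^{2/3}\le\frac12$. Then \eqref{D} and Lemma \ref{lem6} prove the
estimate in Theorem \ref{th2}(b).

\medskip\noindent
\underline{Step 6: the remainder is necessary.}
Split the particles into two nonempty groups. Assign to each group a common
velocity along the first axis, compatible with the total momentum and energy, and
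call these velocities $v_i^0$. Let $G_\theta$ be the set on which
$\sum_i|v_i-v_i^0|^2\le\theta^2$ and the second coordinate of $x_i$ lies in
$(0,\frac14)$ for the first group and in $(\frac12,\frac34)$ for the second. On
$G_\theta$ only particles of the same group collide, and such collisions conserve
$\sum_i|v_i-v_i^0|^2$. The second coordinates move with speed at most $\theta$.
So for fixed $t$, the gas started from $\mu(\,\cdot\,|G_\theta)$ stays in
$G_\theta$ up to time $t$ with a probability that tends to one as $\theta\to0$.
For $F=\one_{G_\theta}$ we thus have $\E[FF_t]/\|F\|^2\to1$. Also
$\|\Lambda F\|/\|F\|\to0$, because the velocities are independent of $\sum_ix_i$.
Hence $e^{t\LL}(I-\Lambda)$ has norm one for all $t$. This completes the proof of
Theorem \ref{th2}. \qed

\end{document}
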